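\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}

\title[Once-reinforced random walk on free products]{Once-reinforced random walk on free products: transience and ballisticity for every reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The once-reinforced random walk gives weight $a$ to the edges it has already crossed and weight $1$ to the others. On regular trees it is ballistic however large $a$ is, but on other non-amenable Cayley graphs transience was known only for weak reinforcement. We remove this restriction for free products of arbitrary finitely generated groups and, more generally, for all vertex-transitive graphs with a cut vertex other than the line: the walk is ballistic for every $a>0$. Every finitely generated group with infinitely many ends has a Cayley graph with the same property. On free products we also prove a law of large numbers and a central limit theorem.
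\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the once-reinforced random walk (ORRW) of Davis \cite{D}, a walker that favors by a fixed factor $a$ the edges it has crossed before. It is among the simplest self-interacting walks to define, but it lacks the exchangeability that makes linear reinforcement tractable; see the survey \cite{P}. A conjecture of Sidoravicius predicts that on $\Z^k$, $k\ge3$, it is transient for weak reinforcement and recurrent for strong reinforcement. Elboim and Kozma \cite{EK} proved the first half for $k\ge 6$, and Bou-Rabee and Peres \cite{BP} obtained lower bounds on the range for every reinforcement.

On a non-amenable Cayley graph, the basic question is whether strong reinforcement can make the walk recurrent at all. On regular trees it cannot \cite{DKL}. On general non-amenable graphs, Collevecchio and Tarr\`es \cite{CT} proved transience when the reinforcement is weak. To our knowledge, the question has remained open on every non-amenable Cayley graph that is not a tree. We answer it for all free products, and for suitable Cayley graphs of all groups with infinitely many ends. The strategy comes from the work of Iacobelli, Ribeiro, Valle and Zuazn\'abar \cite{IRVZ} on a different model, the Tree Builder Random Walk.

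\subsection{The model}

Let $G$ be a connected, locally finite graph and let $a>0$. The ORRW is the Markov chain $\{(E_n,X_n)\}_{n\ge0}$, where $X_n$ is a vertex and $E_n$ is a set of edges, called \emph{used}. One step goes as follows.
\begin{enumerate}
\item Give weight $a$ to the edges in $E_n$ and weight $1$ to all other edges.
\item Choose an edge at $X_n$ with probability proportional to its weight. Let $X_{n+1}$ be its other endpoint, and obtain $E_{n+1}$ by adding this edge to $E_n$.
\end{enumerate}
The usual model has $E_0=\emptyset$. It is essential for us to allow an arbitrary initial condition $(E_0,x_0)$, and we write $\Pd_{E_0,x_0}$ and $\Ed_{E_0,x_0}$ for the corresponding law and expectation. The walk is \emph{ballistic} if there is $c>0$ such that $\liminf_n \dist(x_0,X_n)/n\ge c$ almost surely. A ballistic walk visits each vertex finitely often, that is, it is \emph{transient}.

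\subsection{Graph conditions}

Fix an integer $d\ge 3$. We consider connected simple graphs $H$ that satisfy
\begin{equation}\tag{CV}\label{CV}
\text{all degrees lie between $3$ and $d$, and every vertex is a cut vertex.}
\end{equation}
Here a cut vertex is one whose removal disconnects the graph. Every connected, locally finite, vertex-transitive graph with a cut vertex satisfies \eqref{CV} for some $d$, except for the line $\Z$.

The main example is the following. Let $\Gamma_1,\Gamma_2$ be nontrivial groups, not both of order two, with finite symmetric generating sets $S_1,S_2$ that do not contain the identity. The Cayley graph of $\Gamma_1*\Gamma_2$ with respect to $S_1\cup S_2$ satisfies \eqref{CV}. We call it a \emph{free product graph}. The factors may be infinite, as in $\Z^3*\Z^3$.

For an integer $m\ge1$, let $H^{[m]}$ be the graph on $V(H)\times\{1,\dots,m\}$ in which $(v,i)$ and $(w,j)$ are adjacent whenever $v$ and $w$ are adjacent in $H$. The set $\{v\}\times\{1,\dots,m\}$ is the \emph{fiber} of $v$. Thus $H^{[1]}=H$, and a reader interested only in free products may take $m=1$ throughout.

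\subsection{Main results}

\begin{theorem}[Ballisticity for every reinforcement]\label{thm:main}
For all $a>0$, $d\ge3$ and $m\ge1$ there is $c=c(a,d,m)>0$ with the following property. If $H$ satisfies \eqref{CV}, then the ORRW on $H^{[m]}$ satisfies
\[
\Pd_{E_0,x_0}\big(\dist(x_0,X_n)\le cn\big)\le c^{-1}e^{-cn}
\]
for every initial condition and every $n$. In particular it is ballistic.
\end{theorem}

Durrett, Kesten and Limic \cite{DKL} proved transience, positive speed and an invariance principle on regular trees for all $a>1$. Galton--Watson trees were treated in \cite{C,CHK}, and the critical parameter on general trees was found in \cite{KS,CKS}. For graphs with cycles, \cite{KSS} proves recurrence on cylinders under strong reinforcement, while the transience results of \cite{CT,EK} require weak reinforcement. Theorem~\ref{thm:main} has no condition on $a$, and it gives positive speed as well as transience.

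\begin{corollary}[Groups with infinitely many ends]\label{cor:groups}
The ORRW is ballistic for every $a>0$ on every free product graph, and on every connected, locally finite, vertex-transitive graph with a cut vertex other than $\Z$. Every finitely generated group with infinitely many ends has a finite symmetric generating set on whose Cayley graph the ORRW is ballistic for every $a>0$.
\end{corollary}

This does not settle the question for all non-amenable Cayley graphs. One-ended groups and arbitrary generating sets remain open; see Section~\ref{sec:final}.

\begin{theorem}[Limit theorems on free products]\label{thm:clt}
Consider the ORRW on a free product graph, with $a>0$ and $E_0=\emptyset$. There are constants $\nu>0$ and $\varsigma>0$ such that
\[
\frac{\dist(x_0,X_n)}{n}\to\nu\quad\text{almost surely},\qquad
\frac{\dist(x_0,X_n)-\nu n}{\varsigma\sqrt n}\Rightarrow N(0,1).
\]
\end{theorem}

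Let us explain what we take from \cite{IRVZ}, which builds on \cite{FIORR}. There, uniform ellipticity lets the walker build a prescribed finite structure, whatever it has done before. An auxiliary process, in which side branches are collapsed, shows that the time spent beyond this structure amplifies itself and makes it hard to return. Since the estimates are uniform in the initial condition, a comparison with a biased walk on $\Z$ gives ballisticity. We follow the same plan. Our finite structure is a vertex all of whose edges are used, and our auxiliary process is the core process of Section~\ref{sec:core}.

The amplification needs a new argument. On a tree one fixes a ray, along which the ORRW is one-dimensional and has explicit hitting probabilities. In a free product a ray passes through copies of the factors, and there the walk is as poorly understood as it is on $\Z^3$. So we do not fix a ray. If all edges at a vertex are used and its local time is $\ell$, then the average local time of its neighbors is $\ell$ up to a centered error, whatever the walk does elsewhere. Moving to the neighbor with the \emph{largest} local time gains order $\sqrt\ell$, while using up the edges at that neighbor costs only a constant. Hence a large local time tends to propagate to infinity.

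Several tools are standard. Splitting a reinforced walk into independent pieces goes back to Rubin's construction in \cite{D} and is used on trees in \cite{DKL,C,CKS}. Following local times one generation at a time is the Ray--Knight method, applied on trees in \cite{BS,BCCLS}. Our test function is of Lamperti type \cite{L}, and the regeneration argument is modeled on \cite{SZ,DKL}.

Section~\ref{sec:local} bounds the local time at the root of a branch. Section~\ref{sec:ball} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}. Section~\ref{sec:limit} proves Theorem~\ref{thm:clt}, and Section~\ref{sec:final} discusses what is left open. All constants depend only on $a$, $d$ and $m$, except $\nu$ and $\varsigma$.

\section{Finite local times}\label{sec:local}

The goal of this section is Proposition~\ref{prop:local}. It says that a walker confined to a branch, with all edges at the root used, is unlikely to spend much time at that root.

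\subsection{Generations and branches}

Fix $o\in V(H)$. A \emph{genealogy} assigns a parent to each vertex $w\ne o$, so that repeatedly taking parents leads to $o$ and so that the two conditions below hold. We write $d_v$ for the number of children of $v$ that are adjacent to $v$ in $H$.
\begin{itemize}
\item[(G1)] Every edge of $H$ joins a vertex to its parent, or joins two vertices with the same parent.
\item[(G2)] For every $v$ we have $d_v\ge1$. If $d_v=1$, then the adjacent child $w$ has $d_w\ge2$.
\end{itemize}

\begin{lemma}\label{lem:gen}
If $H$ satisfies \eqref{CV}, then it has a genealogy for every choice of $o$.
\end{lemma}

\begin{proof}
Decompose $H$ into blocks, that is, maximal connected subgraphs with no cut vertex of their own. Each edge lies in exactly one block. Each block has a unique vertex closest to $o$, its root, and each $w\ne o$ is a non-root vertex of exactly one block. Declare the root of that block to be the parent of $w$. Then (G1) holds.

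Every vertex $v$ lies in at least two blocks, so it is the root of at least one, and $d_v\ge1$. If $d_v=1$, the block containing the edge $vw$ consists of that edge alone. All other edges at $w$ then lead to children of $w$, so $d_w\ge2$.
\end{proof}

From now on fix any genealogy, and let $G=H^{[m]}$. Let $g(v)$ be the generation of $v$, with $g(o)=0$, and extend $g$ to $G$ by making it constant on fibers. By (G1), $g$ changes by at most one along an edge.

The \emph{branch} $G_v$ is the subgraph of $G$ induced by the fibers of $v$ and of its descendants. By (G1), it is attached to the rest of $G$ only at the fiber of $v$. We say that the walker is \emph{at $v$} when it is in the fiber of $v$.

It is convenient to run the ORRW in continuous time. The walker crosses a used edge at rate $1/m$ and an unused edge at rate $1/(am)$, which does not change the law of the sequence of jumps. The total jump rate lies between $\min\{1,1/a\}$ and
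\[
\beta:=d\max\{1,1/a\},
\]
so there are finitely many jumps in finite time. If all edges between two adjacent fibers are used, the walker jumps from one fiber to the other at rate exactly $1$.

Each available edge is chosen with probability at least $\kappa:=\min\{a,1/a\}/(dm)$. The edges of $G$ at a fiber form a connected graph with at most $dm^2$ edges, and the same is true of the edges of $G_v$ at the fiber of $v$. Traversing each edge twice gives the following, with $L:=2dm^2$.
\begin{equation}\label{eq:tour}
\parbox{0.85\textwidth}{From any vertex of the fiber there is a path of length at most $L$ that crosses all these edges, crosses no others, and ends in the fiber.}
\end{equation}

An initial condition for the ORRW on $G_v$ is \emph{saturated} if the walker starts at $v$ and all edges of $G_v$ at the fiber of $v$ are used. The other edges may be used or not.

\subsection{The core process}\label{sec:core}

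Fix $v$ and a saturated initial condition on $G_v$. The \emph{core process} $Y$ evolves as the continuous-time ORRW on $G_v$, with one change. For each child $w$ of $v$, let $\sigma_w$ be the first time at which $Y$ is at $w$ and all edges at the fiber of $w$ are used. At time $\sigma_w$ we delete all edges of $G_w$.

Given $Y$, for each $w$ with $\sigma_w<\infty$ let $Z^w$ be an independent continuous-time ORRW on $G_w$. It starts from the position and the used edges of $Y$ at time $\sigma_w$, before the deletion. This is a saturated initial condition on $G_w$.

\begin{lemma}[Coupling the ORRW and the core process]\label{lem:coupling}
Insert into $Y$ the excursions of the processes $Z^w$ as follows. An excursion of $Z^w$ away from $w$ that begins when $Z^w$ has spent time $t$ at $w$ is inserted when $Y$ has spent time $t$ at $w$ after $\sigma_w$. If an infinite excursion is inserted, the rest of $Y$ is discarded. The resulting process is the ORRW on $G_v$, with the vertices of the fiber of each child $w$ identified from the time corresponding to $\sigma_w$.
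\end{lemma}

\begin{proof}
The vertices of a fiber have the same neighbors. Once all edges at the fiber are used, they also have the same jump rates, and a jump from or to the fiber does not change the set of used edges. Identifying them therefore does not affect the evolution.

When the assembled process is at such an identified fiber $w$, both $Y$ and $Z^w$ are running. The first supplies the jumps along edges outside $G_w$, and the second supplies the jumps along edges of $G_w$. At all other times exactly one process is running, and it supplies all the jumps. After $\sigma_w$, only $Z^w$ reads or updates the edges of $G_w$, and it reads or updates no others. By the lack of memory of the exponential law, the assembled process has the jump rates of the ORRW.
\end{proof}

For $\ell>0$, let $\tau\in(0,\infty]$ be the first time at which $Y$ has spent time $\ell$ at $v$. Let $W$ be the set of the $d_v$ children adjacent to $v$. For $w\in W$, let $\ell_w$ be the time spent by $Y$ at $w$ between $\sigma_w$ and $\tau$, with $\ell_w=0$ if $\sigma_w\ge\tau$. This is the local time that $v$ passes on to the branch $G_w$.

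\begin{lemma}[Gain over one generation]\label{lem:gain}
There are $\eta>0$ and $C_1,\ell_1\ge1$ such that, for every $v$, every saturated initial condition and every $\ell\ge\ell_1$, there is a real random variable $\zeta$ with
\[
\max_{w\in W}\ell_w\ge\ell+\zeta\quad\text{on }\{\tau<\infty\},
\]
\[
\Ed\zeta\ge\eta\sqrt\ell\;\one\{d_v\ge2\}-C_1,\qquad \Ed\zeta^4\le C_1\ell^2 .
\]
\end{lemma}

\begin{proof}
For $w\in W$, let $\lambda_w$ be the time spent by $Y$ at $w$ before $\tau$, and let $s_w$ be the time it spends there before $\sigma_w$. Then $\ell_w\ge\lambda_w-s_w$.

The jump rates of $Y$ are determined by its sequence of past jumps. Hence, given the whole sequence of jumps, the holding times are independent exponentials. Their rates lie between $\min\{1,1/a\}$ and $\beta$. We use this in the first and third steps.

\medskip
\noindent\underline{\textit{Step one:} the cost of reinforcement.}
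Before $\sigma_w$, no edge at the fiber of $w$ has been deleted. By \eqref{eq:tour}, from each visit to $w$ before $\sigma_w$ the process reaches $\sigma_w$ within $L$ jumps with conditional probability at least $\kappa^L$. So the number of visits to $w$ before $\sigma_w$ exceeds $jL$ with probability at most $(1-\kappa^L)^j$. It follows that
\begin{equation}\label{eq:cost}
\Ed s_w^4\le C .
\end{equation}

\noindent\underline{\textit{Step two:} the average over the neighbors.}
The initial condition is saturated. Therefore $Y$ jumps from $v$ to each $w\in W$ at rate $1$, jumps from each $w\in W$ to $v$ at rate $1$, and cannot reach $v$ from anywhere else.

We may thus construct $Y$ in the following way. Its departures from $v$ are given by $d_v$ independent Poisson processes of rate $1$, one for each $w\in W$, run in the time spent at $v$. Its $i$-th excursion ends when that excursion has spent total time $\epsilon_i$ in the fibers of $W$. Here $\epsilon_1,\epsilon_2,\dots$ are independent exponentials of mean $1$, independent of the Poisson processes.

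Let $N_w$ be the number of points in $[0,\ell]$ of the process attached to $w$, and put $N=\sum_{w\in W}N_w$ and $\Lambda=\epsilon_1+\dots+\epsilon_N$. These variables are defined whether or not $\tau$ is finite. On $\{\tau<\infty\}$ exactly $N$ excursions are completed before $\tau$, so
\begin{equation}\label{eq:mean}
\sum_{w\in W}\lambda_w=\Lambda\quad\text{on }\{\tau<\infty\}.
\end{equation}
The variable $\Lambda$ is compound Poisson, and its $j$-th cumulant is $j!\,d_v\ell$. Hence
\begin{equation}\label{eq:moments}
\Ed\Lambda=d_v\ell,\qquad \Ed(\Lambda-d_v\ell)^4=24d_v\ell+12d_v^2\ell^2 .
\end{equation}

\noindent\underline{\textit{Step three:} the best neighbor beats the average.}
Suppose that $d_v\ge2$, and fix distinct $w_1,w_2\in W$. Let $\mathcal G$ be generated by the sequence of jumps of $Y$ and by all holding times except those at $w_1$. The event $\{\tau<\infty\}$ belongs to $\mathcal G$. On this event, $\lambda_{w_2}$ and the number $J$ of visits to $w_1$ before $\tau$ are $\mathcal G$-measurable.

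Given $\mathcal G$, the variable $\lambda_{w_1}$ is a sum of $J$ independent exponentials whose rates are bounded above and below. By the Berry--Esseen theorem, for every $t>0$,
\[
\Pd\big(|\lambda_{w_1}-\lambda_{w_2}|\le t\;\big|\;\mathcal G\big)\le \frac{C(t+1)}{\sqrt J}\quad\text{on }\{\tau<\infty,\ J\ge1\}.
\]
Choose $\eta>0$ small and $\ell_1\ge16$ large, so that the right-hand side is at most $1/2$ when $t=4d\eta\sqrt\ell$, $J\ge\ell/2$ and $\ell\ge\ell_1$.

On $\{\tau<\infty\}$ we have $J\ge N_{w_1}$. The variable $N_{w_1}$ is Poisson with mean $\ell$, so $\Pd(N_{w_1}<\ell/2)\le4/\ell\le1/4$. Consequently the event
\[
A:=\{\tau=\infty\}\cup\big\{\tau<\infty,\ |\lambda_{w_1}-\lambda_{w_2}|>4d\eta\sqrt\ell\big\}
\]
has probability at least $1/4$. By \eqref{eq:mean}, on $\{\tau<\infty\}$,
\begin{equation}\label{eq:best}
\max_{w\in W}\lambda_w\ge\frac{\Lambda}{d_v}+\frac{|\lambda_{w_1}-\lambda_{w_2}|}{d_v}\ge\frac{\Lambda}{d_v}+4\eta\sqrt\ell\,\one_A .
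\end{equation}
If $d_v=1$, put $A=\emptyset$. The inequality between the outer terms of \eqref{eq:best} then holds by \eqref{eq:mean}.

To conclude, set
\[
\zeta:=\frac{\Lambda}{d_v}-\ell+4\eta\sqrt\ell\,\one_A-\sum_{w\in W}s_w .
\]
The lower bound on $\max_w\ell_w$ follows from \eqref{eq:best} and $\ell_w\ge\lambda_w-s_w$. The two moment bounds follow from \eqref{eq:cost}, \eqref{eq:moments} and the estimate on $\Pd(A)$.
\end{proof}

\subsection{Iterating over generations}

\begin{proposition}[Finite local time at the root of a branch]\label{prop:local}
There is a constant $K$ such that, for every $v$, every saturated initial condition and every $\ell>0$, the probability that the time spent at $v$ by the ORRW on $G_v$ ever reaches $\ell$ is at most $K/\ell$.
\end{proposition}

\begin{proof}
With the constants of Lemma~\ref{lem:gain}, put
\[
C_2:=8(C_1+1),\qquad b:=C_1+2\sqrt{C_2}+16C_2,\qquad K:=2\max\{\ell_1,\,b^2,\,(2b/\eta)^2\}.
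\]
Let $\phi(y):=K/\max\{y,K\}$ for $y\in\mathbb R$, and let $b_v:=b\,\one\{d_v\ge2\}$. The function $\phi$ is positive and nonincreasing. The shift $b_v$ stores part of the gain at vertices that have a choice of neighbor, to be spent at those that do not.

Let $R_n(v,\ell)$ be the event that the ORRW on $G_v$ spends time $\ell$ at $v$ before its first visit to generation $g(v)+n$. We show by induction on $n\ge1$ that
\begin{equation}\label{eq:ind}
\Pd\big(R_n(v,\ell)\big)\le\phi(\ell+b_v)
\end{equation}
for all $v$, all saturated initial conditions and all $\ell\ge0$. This suffices. Indeed, the events $R_n(v,\ell)$ increase in $n$, and their union is the event in the statement, because there are finitely many jumps in finite time.

For $n=1$ the probability equals $e^{-d_v\ell}\le e^{-\ell}$. This is at most $\phi(\ell+b)$, because $\ell+b\le(1+b)e^\ell\le Ke^\ell$.

Assume \eqref{eq:ind} for $n$, and put $x:=\ell+b_v$. If $x\le K$ then $\phi(x)=1$ and there is nothing to prove. So suppose that $x>K$, which gives $\ell\ge K/2$.

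Construct the walk as in Lemma~\ref{lem:coupling}, and let $w^*\in W$ maximize $\ell_w$. On $R_{n+1}(v,\ell)$ we have $\tau<\infty$. Moreover, if $\ell_{w^*}>0$, every excursion that $Z^{w^*}$ begins during its first $\ell_{w^*}$ units of time at $w^*$ is completed without visiting generation $g(v)+n+1=g(w^*)+n$. Both $w^*$ and $\ell_{w^*}$ are determined by $Y$. Conditioning on $Y$ and applying the induction hypothesis to $Z^{w^*}$, we get
\[
\Pd\big(R_{n+1}(v,\ell)\big)\le\Ed\big[\phi(\ell_{w^*}+b_{w^*});\ \tau<\infty\big].
\]
By (G2), $b_{w^*}=b$ when $d_v=1$. Define $z:=\zeta+b$ if $d_v=1$, and $z:=\zeta-b$ if $d_v\ge2$. In both cases Lemma~\ref{lem:gain} gives $\ell_{w^*}+b_{w^*}\ge x+z$ on $\{\tau<\infty\}$. Hence
\begin{equation}\label{eq:step}
\Pd\big(R_{n+1}(v,\ell)\big)\le\Ed\,\phi(x+z).
\end{equation}
Since $\ell\ge K/2$, we have $\eta\sqrt\ell\ge2b$ and $b^4\le\ell^2\le x^2$. So in both cases
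\begin{equation}\label{eq:z}
\Ed z\ge b-C_1,\qquad \Ed z^4\le C_2x^2,\qquad \Ed z^2\le\sqrt{C_2}\,x .
\end{equation}

For every real $z$,
\begin{equation}\label{eq:taylor}
\phi(x+z)\le\frac Kx-\frac{Kz}{x^2}+\frac{2Kz^2}{x^3}+\frac{16z^4}{x^4}.
\end{equation}
If $z\ge-x/2$, this follows from $\phi(x+z)\le K/(x+z)$ and the identity
\[
\frac1{x+z}=\frac1x-\frac z{x^2}+\frac{z^2}{x^2(x+z)} .
\]
If $z<-x/2$, the last term of \eqref{eq:taylor} exceeds $1$ and the other three are positive.

Taking expectations in \eqref{eq:taylor}, and using \eqref{eq:z} and $K\ge1$, we find
\[
\Ed\,\phi(x+z)\le\frac Kx-\frac K{x^2}\Big(b-C_1-2\sqrt{C_2}-16C_2\Big)=\frac Kx=\phi(x).
\]
Together with \eqref{eq:step}, this proves \eqref{eq:ind} for $n+1$.
\end{proof}

\section{Ballisticity of the walker}\label{sec:ball}

We return to the discrete-time walk on all of $G$. The genealogy stays fixed, and the starting point $x_0$ may lie in any generation.

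\subsection{General criterion for ballisticity}

The criterion below is a version of the one in \cite[Section 4.1]{IRVZ}, and we keep the names of its two conditions. Let $r\ge1$ be an integer and let $T<\infty$. The first condition says that the walker does not linger in a window of generations:
\begin{equation}\tag{R}\label{R}
\sup_{E_0,x_0}\ \sup_{k\in\Z}\ \Ed_{E_0,x_0}\big[\inf\{n\ge0:\ |g(X_n)-k|\ge r\}\big]\le T .
\end{equation}
The second says that it is unlikely to backtrack:
\begin{equation}\tag{L}\label{L}
\sup_{E_0,x_0}\Pd_{E_0,x_0}\big(g(X_n)=g(x_0)-r\text{ for some }n\big)\le\tfrac14 .
\end{equation}

\begin{proposition}[Criterion for ballisticity]\label{prop:crit}
If \eqref{R} and \eqref{L} hold, there is $c=c(r,T)>0$ such that, for every initial condition and every $n$,
\[
\Pd_{E_0,x_0}\big(g(X_n)-g(x_0)\le cn\big)\le c^{-1}e^{-cn}.
\]
\end{proposition}

\begin{proof}
Let $t_0=0$, and let $t_{k+1}$ be the first time $n>t_k$ with $|g(X_n)-g(X_{t_k})|=r$. By \eqref{R}, Markov's inequality and the Markov property, $t_{k+1}-t_k$ exceeds $j\lceil2T\rceil$ with conditional probability at most $2^{-j}$, given the past up to $t_k$. So there is $\theta=\theta(T)>0$ for which the conditional expectation of $e^{\theta(t_{k+1}-t_k)}$ is at most $e$. Therefore $\Pd(t_k>2k/\theta)\le e^{-k}$.

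By \eqref{L}, each increment $g(X_{t_{k+1}})-g(X_{t_k})$ equals $+r$ with conditional probability at least $3/4$, and equals $-r$ otherwise. Comparison with a biased walk and Hoeffding's inequality give
\[
\Pd\big(g(X_{t_k})-g(x_0)\le rk/4\big)\le e^{-k/32}.
\]

Put $k_0=\lfloor\theta n/2\rfloor$. Outside an event of probability at most $e^{-k_0}+\sum_{k\ge k_0}e^{-k/32}$, we have $t_{k_0}\le n$ and $g(X_{t_k})-g(x_0)>rk/4$ for all $k\ge k_0$. In that case $n\in[t_k,t_{k+1})$ for some $k\ge k_0$, and so $g(X_n)-g(x_0)>rk_0/4-r$. The claim follows for $c$ small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Both conditions follow from one estimate. The walker first builds a saturated initial condition, at a cost that does not depend on its past, and then escapes.

\begin{lemma}[Forcing an escape]\label{lem:escape}
There is $p>0$ such that, for every initial condition,
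\[
\Pd_{E_0,x_0}\big(g(X_n)>g(x_0)\text{ for all }n\ge1\big)\ge p .
\]
\end{lemma}

\begin{proof}
Let $x_0$ lie in the fiber of $v$, and let $w$ be a child adjacent to $v$. By \eqref{eq:tour}, with probability at least $\kappa^{L+1}$ the walker steps to $w$ and then follows a path in $G_w$ that crosses all edges of $G_w$ at the fiber of $w$ and ends in that fiber.

From then on, run the walk in continuous time and kill it when it leaves $G_w$. It is the ORRW on $G_w$ from a saturated initial condition, killed at rate at most $\beta$ while at $w$ and at rate zero elsewhere. Let $U$ be the total time that the unkilled walk on $G_w$ spends at $w$. By Proposition~\ref{prop:local}, $\Pd(U\le2K)\ge1/2$. So the probability of never being killed is at least $\Ed e^{-\beta U}\ge\frac12e^{-2K\beta}$.

All vertices of $G_w$ have generation greater than $g(v)$. We may therefore take $p=\frac12\kappa^{L+1}e^{-2K\beta}$.
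\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:escape} at the successive hitting times of the generations $g(x_0),g(x_0)-1,\dots,g(x_0)-j+1$. This gives, for every initial condition and every $j\ge1$,
\begin{equation}\label{eq:back}
\Pd_{E_0,x_0}\big(g(X_n)=g(x_0)-j\text{ for some }n\big)\le(1-p)^j .
\end{equation}
So \eqref{L} holds once $(1-p)^r\le1/4$.

Next apply the lemma at the successive visits to a fixed generation. Each visit is the last one with conditional probability at least $p$, so the expected number of visits is at most $1/p$. Summing over the generations in the window gives \eqref{R} with $T=2r/p$.

Finally, choose the genealogy of Lemma~\ref{lem:gen} with $x_0$ in the fiber of $o$. Then $\dist(x_0,X_n)\ge g(X_n)$, and Proposition~\ref{prop:crit} gives the stated bound. Ballisticity follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:groups}}

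The first assertion is the case $m=1$ of Theorem~\ref{thm:main}. For the second we use Stallings' theorem \cite{St} in the following form; see \cite{DD}. A finitely generated group $\Gamma$ with more than one end acts without inversions on a tree $\mathcal T$ with no leaves. The action is transitive on edges, the edge stabilizers are finite, and the vertex stabilizers are finitely generated.

Let $\Gamma$ have infinitely many ends, and let $t$ be a vertex of $\mathcal T$. Its stabilizer $\Gamma_t$ acts on the edges at $t$ with finite stabilizers and at most two orbits. Choose representatives $e_i$ of these orbits and a finite generating set of $\Gamma_t$. For $\gamma\in\Gamma_t$ and each generator $s$, join $\gamma e_i$ to $\gamma se_i$. If there are two orbits, also join $\gamma e_1$ to $\gamma e_2$. After removing loops and repeated edges, we have a connected, locally finite, $\Gamma_t$-invariant graph whose vertices are the edges at $t$.

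Do this for one $t$ in each $\Gamma$-orbit, and let $H$ be the union of all translates of these graphs. Its vertex set is the edge set of $\mathcal T$, which we identify with $\Gamma/F$ for a finite subgroup $F$. The graph $H$ is connected, locally finite and $\Gamma$-transitive. Adjacent vertices of $H$ share an endpoint in $\mathcal T$, and $\mathcal T$ has no leaves, so every vertex of $H$ is a cut vertex. Also $H$ is quasi-isometric to $\Gamma$, so it is not the line. Hence it satisfies \eqref{CV}.

The set $S=\{\gamma\in\Gamma:\ \gamma F\text{ is adjacent to }F\text{ in }H\}$ is finite and symmetric. We have $x^{-1}y\in S$ exactly when $xF$ and $yF$ are adjacent. So the Cayley graph of $(\Gamma,S)$ is $H^{[m]}$ with $m=|F|$. It is connected, so $S$ generates $\Gamma$, and Theorem~\ref{thm:main} applies. \qed

\section{Regeneration: limit theorems on free products}\label{sec:limit}

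Let $G$ be a free product graph, and let $o$ be the identity. Write each vertex as a reduced word, whose syllables are nontrivial elements of $\Gamma_1$ and $\Gamma_2$ in alternation. Define its parent by deleting the last syllable. This is a genealogy: (G1) is immediate, and (G2) holds because $S_1$ and $S_2$ are not both singletons. So the estimates of Section~\ref{sec:ball} apply to it.

Call a vertex \emph{marked} if its last syllable lies in $\Gamma_1$. A time $n\ge1$ is a \emph{record} if $g(X_n)>g(X_k)$ for all $k<n$. It is a \emph{regeneration} if, in addition, $X_n$ is marked and $g(X_k)>g(X_n)$ for all $k>n$. Let $\rho_1<\rho_2<\cdots$ be the regenerations.

\begin{lemma}\label{lem:tail}
There are $c,C>0$ such that $\Pd_{E_0,x_0}(\rho_1>n)\le Ce^{-cn}$ for every initial condition and every $n$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:crit} there are infinitely many records. We start a trial at the first one. Consider a trial that starts at a record $t$. If $X_t$ is marked, the trial succeeds when $t$ is a regeneration. If $X_t$ is not marked, it succeeds when the next step is to a child, which is then marked, and $t+1$ is a regeneration. By Lemma~\ref{lem:escape}, a trial succeeds with conditional probability at least $\kappa p$. A failure is detected at a finite stopping time, and we start a new trial at the next record.

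Let $I$ be the increase in generation from the start of a failed trial to the start of the next. If $I\ge j+2$ with $j\ge1$, then during the trial the walker reached generation $g(X_t)+j+1$ and later descended by at least $j$. By \eqref{eq:back}, this has conditional probability at most $(1-p)^j$. Hence there is $\theta>0$ such that, given the past,
\[
\Ed\big[e^{\theta I};\ \text{the trial fails}\big]\le1-\kappa p/2 .
\]
Summing over the number of failures shows that $D:=g(X_{\rho_1})-g(x_0)$ is finite and satisfies $\Ed e^{\theta D}\le C$.

If $\rho_1>n$, then $g(X_n)-g(x_0)<D$. Therefore
\[
\Pd(\rho_1>n)\le\Pd(D>cn)+\Pd\big(g(X_n)-g(x_0)\le cn\big),
\]
and Proposition~\ref{prop:crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By transitivity we may take $x_0=o$. Suppose that $n$ is a record and that $v=X_n$ is marked. No edge of $G_v$ has been used, since $E_0=\emptyset$. Left multiplication by $v^{-1}$ maps $G_v$ onto a graph $G'$ that does not depend on $v$, namely the graph of words that are empty or begin with a syllable in $\Gamma_2$.

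The time $n$ is a regeneration exactly when the walker steps into $G_v$ and never returns to $v$. Given the past and this event, $(v^{-1}X_{n+k})_{k\ge0}$ is the ORRW on $G'$, started at the identity with no used edges and conditioned never to return there. On the same event, the path up to time $n$ determines which earlier times are regenerations.

Decomposing according to the value of $\rho_k$ and the path up to that time, we conclude that the pairs
\[
(\xi_k,\Delta_k):=\big(\rho_{k+1}-\rho_k,\ \dist(X_{\rho_k},X_{\rho_{k+1}})\big),\qquad k\ge1,
\]
are independent and identically distributed. The conditioning event has probability at least $p$, so Lemma~\ref{lem:tail} shows that $\xi_k$ has an exponential tail. Also $1\le\Delta_k\le\xi_k$.

Each $X_{\rho_k}$ separates $o$ from all later positions. Hence
\[
\dist(o,X_{\rho_k})=\dist(o,X_{\rho_1})+\Delta_1+\dots+\Delta_{k-1}.
\]
Between $\rho_k$ and $\rho_{k+1}$ the distance changes by at most $\xi_k$, and $\max_{k\le n}\xi_k=O(\log n)$ almost surely. The law of large numbers and the central limit theorem for renewal-reward processes now give both limits, with
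\[
\nu=\frac{\Ed\Delta_1}{\Ed\xi_1}>0,\qquad \varsigma^2=\frac{\Ed(\Delta_1-\nu\xi_1)^2}{\Ed\xi_1}.
\]

It remains to check that $\varsigma>0$. Let $v_0,v_1,\dots,v_4$ be a path that starts at a regeneration point, with each vertex a child of the previous one. With positive probability the walker follows $v_0,v_1,v_2$ and regenerates, which gives $(\xi_1,\Delta_1)=(2,2)$. With positive probability it follows $v_0,v_1,v_2,v_1,v_2,v_3,v_4$ and regenerates, which gives $(6,4)$. So $\Delta_1-\nu\xi_1$ is not almost surely zero.
\end{proof}

\section{Final comments}\label{sec:final}

We close with three directions that our argument leaves open.

\subsection{Arbitrary generating sets}
Every Cayley graph of a group with infinitely many ends has finite cuts, but their vertices need not have the same neighbors. A branch can then return the walker to a different vertex from the one where it entered. Edges first crossed deep inside the branch may influence the walk on the other side of the cut, and Lemma~\ref{lem:coupling} fails. We expect ballisticity for every $a$ on all these graphs, but we have not proved it.

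\subsection{One-ended graphs}
We do not know whether a one-ended non-amenable Cayley graph can have a recurrent phase. Tilings of the hyperbolic plane are a natural test case. Our proof gives no information on the walk inside a factor of a free product. In particular, the ORRW on $\Z^3*(\Z/2\Z)$ is ballistic for every $a$, whether or not the conjectured recurrent phase on $\Z^3$ exists.

\subsection{Dependence of the speed on the reinforcement}
The lower bound in Theorem~\ref{thm:main} deteriorates very quickly as $a$ grows, since the walker must first accumulate a local time of order $K$ without leaving a branch. It would be interesting to find the true decay of $\nu$ as $a\to\infty$, and to decide whether $\nu$ is monotone in $a$. For results on monotonicity on trees, see \cite{CHK}.

\end{document}
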